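\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bt}{\mathbf t}
\newcommand{\La}[1]{\Lambda^{#1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{On the basic spaces of matrices of bounded rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Landsberg showed that there are precisely four basic linear spaces of
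complex matrices of bounded rank four. We give a short proof of their theorem. It
handles all matrix sizes together, through the kernel of one $5\times 5$ submatrix.
It uses neither the Atkinson nor the Kronecker normal form, no earlier
classification beyond rank one, and no computer calculation. The two non-classical
spaces arise from the two ways in which three $2\times 2$ matrices of linear forms
can commute without being diagonal in a common constant basis.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset \Hom(\BC^b,\BC^c)$ be a linear space of matrices, and let $r$ be the
largest rank attained on $E$. When $r<\min\{b,c\}$, one says that $E$ has
\emph{bounded rank $r$}. Three constructions account for all the spaces in this article.

\begin{example}\label{skewex}
For odd $n$, the skew-symmetric $n\times n$ matrices have bounded rank $n-1$.
\end{example}

\begin{example}\label{wedgeex}
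For $n\geq 3$, the maps $\BC^n\to\La2\BC^n$, $\beta\mapsto x\wedge\beta$, with
$x\in\BC^n$, have bounded rank $n-1$. For $n=3$ this is Example \ref{skewex} again.
\end{example}

\begin{example}\label{kosex}
For commuting $2\times2$ matrices of linear forms $X_1,X_2,X_3$, put
\[
\kappa(X)=\begin{pmatrix}0&-X_3&X_2\\ X_3&0&-X_1\\ -X_2&X_1&0\end{pmatrix},
\qquad\text{so that}\qquad
\kappa(X)\begin{pmatrix}X_1\\X_2\\X_3\end{pmatrix}=0 .
\]
If $\det X_1\neq0$, the values of $\kappa(X)$ are $6\times6$ matrices of rank at most four.
\end{example}

Ranks two and three were settled by Atkinson--Lloyd \cite{AL} and Atkinson \cite{At}.
Eisenbud--Harris \cite{EH} recovered these results with sheaves, and singled out the
\emph{basic} spaces as the ones to classify. Rank four remained open until
Huang--Landsberg \cite{HL} found two new basic spaces, both instances of Example
\ref{kosex}, and proved that these complete the list. Theirs is the only proof we know
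of. It is reviewed in \S\ref{HLsect}, where we also say which of its ideas are kept here.

\section{Results}

Basic spaces are defined in \S\ref{EHsect}. Two spaces are \emph{isomorphic} if they
differ by changes of bases and possibly a transposition.

\begin{theorem}[Main Theorem, Huang--Landsberg \cite{HL}]\label{mainthm}
The following spaces are basic of bounded rank four, and each basic space of bounded
rank four is isomorphic to exactly one of them:
\begin{enumerate}
\item[(I)] the skew-symmetric $5\times5$ matrices;
\item[(II)] $\BC^5\subset\Hom(\BC^5,\La2\BC^5)$, as in Example \ref{wedgeex};
\item[(III)] $\kappa(X)$ with $X_1=a_1\Id$, $X_2=a_2\Id$,
$X_3=\begin{pmatrix}a_3&a_5\\a_4&a_6\end{pmatrix}$;
\item[(IV)] $\kappa(X)$ with
$X_1=\begin{pmatrix}a_1&a_2\\0&a_1\end{pmatrix}$,
$X_2=\begin{pmatrix}a_3&a_4\\0&a_3\end{pmatrix}$,
$X_3=\begin{pmatrix}a_5&a_6\\0&a_5\end{pmatrix}$.
\end{enumerate}
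\end{theorem}

To obtain the matrices (III), (IV) as printed in \cite{HL}, take the block rows of
$\kappa(X)$ in the signed order $(-2,-3,1)$ and the block columns in the signed order
$(3,-2,1)$.

We classify a slightly larger class of spaces, which we call \emph{complete}
(Definition \ref{def}). It is defined by linear algebra alone, and it is stable under
enlarging a space without raising its rank. For this reason the same classification
shows both that the list is exhaustive and that its members are maximal.

\begin{theorem}\label{completethm}
A complete space of bounded rank four is isomorphic to a subspace of one of
\textup{(I)--(IV)}, or of
\begin{enumerate}
\item[(V)] the block diagonal $6\times 6$ matrices with two skew-symmetric
$3\times3$ blocks.
\end{enumerate}
\end{theorem}

\subsection*{Overview}
In \S\ref{reviewsect} we recall the definitions, the earlier proof, and the two textbook
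facts that we use. In \S\ref{toolsect} we prove four short lemmas on matrices of linear
forms. Both theorems are proved in \S\ref{mainpf}.

\section{Review of previous work}\label{reviewsect}

\subsection{Notation}
Let $A$ be a finite-dimensional complex vector space, $S$ the ring of polynomials on
$A$, and $K$ the fraction field of $S$. A \emph{linear matrix} $M$ is a $c\times b$
matrix of linear forms on $A$, and $M(\alpha)$ is its value at $\alpha\in A$. A space $E$
is identified with its tautological linear matrix, for which $A=E$. The rank of $M$ and
the spaces $\ker M\subset K^b$, $\im M\subset K^c$ are always taken over $K$. In contrast,
\emph{independent} always means linearly independent over $\BC$, and changes of bases are
constant. Matrices related by such changes are \emph{equivalent}. Standard basis vectors
are written $\epsilon_i$.

A vector $v$ is \emph{reduced} if its entries are forms of one degree with no common
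factor. By unique factorization,
\begin{equation}\label{gauss}
\text{if $v$ is reduced, $\lambda\in K$, and $\lambda v$ is polynomial, then $\lambda\in S$.}
\end{equation}
For $v$ of positive degree, $\hgt(v)$ denotes the height of the ideal generated by its
entries. It is at least two when $v$ is reduced.

\subsection{Work of Atkinson--Lloyd and Eisenbud--Harris \cite{AL,EH}}\label{EHsect}

\begin{definition}\label{def}
A linear matrix $M$ has one of the following properties if the stated condition holds for
both $M$ and $M^\bt$.
\begin{enumerate}
\item \emph{Concise}: the columns are independent.
\item \emph{Primitive}: the image contains no nonzero constant vector.
\item \emph{Unexpandable}: each vector of linear forms in the image is a
$\BC$-combination of the columns.
\end{enumerate}
We call $M$ \emph{complete} if it has all three properties.
\end{definition}

A nonzero constant covector $h$ lies in $\im M^\bt$ if and only if it vanishes on
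$\ker M$, that is, if and only if restricting $M$ to the hyperplane $h=0$ lowers its rank.
So (2) is the usual primitivity. In \cite[\S4.2]{HL}, (3) is phrased by asking that the
columns form the linear part of the kernel of a map $\psi$ of graded free modules. This is
the same condition. Any such $\psi$ kills $\im M$, and conversely one may take for the
rows of $\psi$ homogeneous vectors spanning $\ker M^\bt$.

Let $\cE$ be the image sheaf of $M:\cO_{\BP A}^b\to\cO_{\BP A}(1)^c$, and $\cF$ that of
$M^\bt$. A concise space is \emph{basic} if it is
\begin{itemize}
\item \emph{strongly indecomposable}: neither $\cE$ nor $\cF$ is a nontrivial direct sum;
\item unexpandable; and
\item \emph{unliftable}: no larger subspace of $\Hom(\BC^b,\BC^c)$ has the same rank.
\end{itemize}
Conciseness is the standard convention that rules out padding by zero rows and columns.

Eisenbud and Harris noted that a strongly indecomposable space of rank $r\geq2$ is
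primitive. Indeed, if a constant $h\neq0$ vanishes on $\ker M$, then the split surjection
$h:\cO^b\to\cO$ factors through $\cE$, so $\cO$ is a summand of $\cE$. The same applies to
$\cF$. Hence \emph{basic spaces of bounded rank four are complete}.

\subsection{Work of Huang and Landsberg \cite{HL}}\label{HLsect}
The proof in \cite[\S6]{HL} starts from the size bounds of \cite{AL,At} and the results
of \cite{EH} on first Chern classes, and then treats the sizes $5\times5$, $5\times6$,
$5\times7$ and $6\times6$ separately. The first uses the Buchsbaum--Eisenbud exactness
criterion and their structure theorem for Gorenstein ideals \cite{BE}. The others use
Atkinson normal form, together with an enumeration of Kronecker normal forms for
$5\times 6$ and $6\times 6$. Macaulay2 is used in the $5\times6$ case, and again to check
unliftability by Draisma's criterion \cite{Dr}.

We keep two ideas from that paper. The first is to study the codimension of the zero set
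of the quadrics spanning a one-dimensional kernel. The second is the description of (III)
and (IV) by commuting matrices, along with the linear complexes of ranks $2,6,6,2$ that
contain them. In \cite{HL} codimension two is a case to exclude, and the complexes are
written down once the examples have been found. Here codimension two \emph{produces} such
a complex, and the complex produces the commuting matrices.

\subsection{Two classical facts}\label{facts}

\subsubsection*{Exactness of the Koszul complex \cite[Thm.~17.4, Cor.~17.5]{Ei}}
If $v\in S^n$ has $\hgt(v)\geq3$, then every $\omega\in\La2S^n$ with $v\wedge\omega=0$
equals $v\wedge\beta$ for some $\beta\in S^n$. The syzygies of independent linear forms
$x_1,\dots,x_n$ are generated by the vectors $x_i\epsilon_j-x_j\epsilon_i$.

It follows that in Example \ref{wedgeex} every polynomial vector in $\im M$, respectively
$\im M^\bt$, is an $S$-combination of the columns, respectively rows. That matrix is
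clearly concise, so \emph{Example \ref{wedgeex} is complete}.

\subsubsection*{Castelnuovo's bound}
A homogeneous prime of height two that contains no linear form contains at most three
independent quadrics.

We recall the reason. The prime defines an irreducible nondegenerate variety $Z$. Nonzero
quadrics through $Z$ are irreducible, so they stay nonzero on any hyperplane. A general
hyperplane section of $Z$ is nondegenerate, and it is irreducible if $\dim Z\geq2$
\cite[Prop.~18.10]{Ha}. Repeating, one embeds the space of quadrics through $Z$ in the
space of plane conics through three non-collinear points.

\section{Rows, columns and kernels of linear matrices}\label{toolsect}

\subsection{Rank one}
The first lemma is the well-known classification in rank one.

\begin{lemma}\label{rankone}
A linear matrix with two independent rows and two independent columns has rank at least two.
\end{lemma}

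\begin{proof}
By \eqref{gauss}, a linear matrix of rank one is the product of a polynomial column and a
polynomial row. Their degrees add up to one, so one of them is constant.
\end{proof}

\subsection{Deleting a column}
Let $M$ have rank $r$, and put $d=b-r$. The signed maximal minors of any $r$ rows of $M$
form a vector on the line $\La d\ker M\subset\La dK^b$, and this vector is nonzero if
those rows have rank $r$. So the line is spanned by a reduced vector $p$, the
\emph{Pl\"ucker vector} of $\ker M$. Write $e(M)=\deg p$. (This is the invariant
$c_1(\cE)$ of \cite{EH}.) The next lemma is a statement of Bertini type.

\begin{lemma}\label{delete}
Let $M$ be primitive of rank $r$, with $b\geq r+2$ columns. After a change of basis,
deleting the last column leaves a primitive matrix $M'$ with $\im M'=\im M$ and
$e(M')=e(M)$.
\end{lemma}

\begin{proof}
For a constant covector $h$, let $p_h$ be the contraction of $p$ with $h$. If $h\neq0$,
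then $h$ does not vanish on $\ker M$. Hence the restriction $M'$ of $M$ to the hyperplane
$h=0$ has the same image as $M$, and $p_h$ spans $\La{d-1}\ker M'$.

We first choose $h$ so that $p_h$ is reduced. Fix $h_1\neq0$. No irreducible polynomial
divides all the $p_h$, because $p$ is reduced. The $p_h$ do not all lie in $Kp_{h_1}$,
because they span $\La{d-1}\ker M$, which has dimension $d\geq2$. Avoiding finitely many
proper subspaces, we find $h_2$ such that $p_{h_2}\notin Kp_{h_1}$ and no irreducible
polynomial divides both $p_{h_1}$ and $p_{h_2}$. An irreducible polynomial then divides
$p_{h_1}+tp_{h_2}$ for at most one $t\in\BC$. If it does so, it divides a fixed nonzero
$2\times2$ minor of $(p_{h_1}\ p_{h_2})$. Thus $h=h_1+th_2$ works for all but finitely many
$t$, and for such $h$ we have $e(M')=e(M)$.

Now suppose that a constant covector $h'$ vanishes on $\ker M'$. Then $h'-\lambda h$
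vanishes on $\ker M$ for some $\lambda\in K$, so $p_{h'}=\lambda p_h$. By \eqref{gauss}
and degrees, $\lambda\in\BC$. Primitivity of $M$ gives $h'=\lambda h$. Hence $M'$ is
primitive.
\end{proof}

\begin{lemma}\label{sixth}
Let $N$ be a polynomial matrix of rank four with six columns. Suppose that $\La2\ker N$ is
spanned by $p=v\wedge\epsilon_6+\omega$, where $v\in S^5$, $\omega\in\La2S^5$ and
$\hgt(v)\geq3$. Then the last column of $N$ is an $S$-combination of the others.
\end{lemma}

\begin{proof}
From $p\wedge p=0$ we get $v\wedge\omega=0$, so $\omega=v\wedge\beta$ with $\beta\in S^5$.
Then $p=v\wedge(\epsilon_6+\beta)$, and therefore $\epsilon_6+\beta\in\ker N$.
\end{proof}

\subsection{Complete matrices}

\begin{lemma}\label{inherit}
Let $M$ be a linear matrix of rank $r$.
\begin{enumerate}
\item[(a)] If $M$ is concise, then every submatrix $N$ of rank $r$ is concise. If moreover
$N$ is complete, then $N=M$.
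\item[(b)] If the restriction $M|_{A'}$ to some subspace $A'\subset A$ is complete of rank
$r$, then $M$ is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to consider columns.

(a) The rows of $M$ that meet $N$ span all the rows over $K$. So a relation among columns
that holds in these rows holds in all rows. A $\BC$-relation among the columns of $N$
would therefore contradict conciseness of $M$. If $N$ is complete, so would any further
column of $M$, since its part in these rows lies in $\im N$.

(b) Conciseness is clear. Let $w\in\im M$ be a polynomial vector. Then $(M\ w)$ has rank at
most $r$ at every point, so $w|_{A'}\in\im M|_{A'}$. If $w$ is constant, this gives $w=0$.
If $w$ is linear, we may subtract a $\BC$-combination of columns and assume $w|_{A'}=0$.
For $x\in A'$, $y\in A$ and $t\neq0$ we then have $w(x+ty)=tw(y)$, so
$\bigl(M(x+ty)\ \ w(y)\bigr)$ has rank at most $r$. Letting $t\to0$ puts the constant
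vector $w(y)$ in $\im M|_{A'}$. Hence $w(y)=0$ for all $y$.
\end{proof}

The limit in (b) is the same first-order argument that underlies Draisma's criterion
\cite{Dr}.

\section{Proof of the Main Theorem}\label{mainpf}

Outline of the proof: let $M$ be the matrix of a complete space $E$ of bounded rank four.
In \S\ref{block} we choose a $5\times5$ block of $M$, with kernel vector $v$. Up to
transposition there are three possibilities. If $v$ is linear we get (II)
(\S\ref{linear}). If $v$ is quadratic of height at least three we get (I)
(\S\ref{skewsect}). If $v$ is quadratic of height two we get Example \ref{kosex}
(\S\ref{httwo}), and from it (III), (IV) or (V) (\S\ref{commute}). In \S\ref{arebasic} we
show that (I)--(IV) are basic and distinct.

\subsection{A $5\times5$ block}\label{block}
Primitivity forces $b,c\geq5$. Apply Lemma \ref{delete} repeatedly, first to columns and
then to rows. Deleting a column in this way does not change $\ker M^\bt$, and deleting a
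row does not change $\ker M$. So we may assume that the upper left $5\times5$ block $M_0$
of $M$ is primitive of rank four, and that its right and left kernels are spanned by a
reduced column $v$ of degree $e=e(M)$ and a reduced row $u$ of degree $f=e(M^\bt)$.

Primitivity of $M_0$ says that \emph{the five entries of $v$ are independent, and so are
those of $u$}. In particular $e,f\geq1$. The adjugate of $M_0$ is a nonzero matrix of
quartics, and by \eqref{gauss} it equals $g\,vu$ with $g\in S$. Thus $e+f\leq4$. After
transposing if necessary, either $e=1$, or else $e=f=2$ and we can rescale so that
$\adj M_0=vu$. This dichotomy and the outcome of the first case are due to \cite{EH}.

\subsection{Linear kernel}\label{linear}
Assume $e=1$, so $\hgt(v)=5$. Suppose $b\geq6$. By construction the first six columns of
$M$ form a matrix with a linear Pl\"ucker vector, and up to a scalar this vector has the
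form $v\wedge\epsilon_6+\omega$. By Lemma \ref{sixth}, the sixth column is an
$S$-combination of the first five. Taking parts of degree one contradicts conciseness.

So $b=5$ and $\ker M=Kv$. By completeness, the rows of $M$ are a basis of the linear
syzygies of $v$. Another basis is given by the ten vectors $v_i\epsilon_j-v_j\epsilon_i$
with $i<j$. Hence $E$ is (II).

\subsection{Quadratic kernel of height at least three}\label{skewsect}
The second half of the next proof is the idea of Buchsbaum and Eisenbud \cite{BE} of
putting a multiplication on a resolution. In our situation it takes a few lines.

\begin{proposition}\label{skew}
Let $N$ be a primitive $5\times5$ linear matrix of rank four with $\adj N=vu$, where $v$
and $u$ are reduced of degree two and $\hgt(v)\geq3$. Then $N$ is complete and equivalent
to a skew-symmetric matrix.
\end{proposition}

\begin{proof}
We first show that
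\begin{equation}\label{exact}
\text{every $w\in S^5$ with $uw=0$ lies in $NS^5$.}
\end{equation}
The matrix $(N\ w)$ has rank four, and $\La2\ker(N\ w)$ is spanned by some
$p=v\wedge\epsilon_6+\omega$ with $\omega\in\La2K^5$. Delete row $i$ and take signed
maximal minors. This gives a polynomial vector in $Kp$. The minors not involving $w$ are,
up to sign, the entries of the $i$-th column $u_iv$ of $\adj N$, so the vector is
$\pm u_ip$. As $u$ is reduced, $p$ is polynomial by \eqref{gauss}. Now Lemma \ref{sixth}
gives \eqref{exact}.

Apply \eqref{exact} to the vectors $u_i\epsilon_j-u_j\epsilon_i$. We obtain a linear matrix
$\mu:\La2S^5\to S^5$ with
\[
N\mu(\gamma\wedge\gamma')=(u\gamma)\gamma'-(u\gamma')\gamma .
\]
For $\beta,\gamma\in\BC^5$, the vector of quadrics
$(u\gamma)\beta-\mu(\gamma\wedge N\beta)$ is killed by $N$, because $uN=0$. It is therefore
a constant multiple of $v$. So there is a constant matrix $Q$ with
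\[
(u\gamma)\beta-\mu(\gamma\wedge N\beta)=(\beta^\bt Q\gamma)\,v ,
\]
and by $S$-bilinearity this holds for all $\beta,\gamma\in S^5$. Taking $\beta=v$ gives
$u=v^\bt Q$. Since the entries of $u$ are independent, $Q$ is invertible. Taking
$\gamma=N\beta$ gives $\beta^\bt QN\beta=0$, so $QN$ is skew-symmetric.

Finally, $N$ is concise because $Kv$ and $Ku$ contain no nonzero constant vector. It is
unexpandable by \eqref{exact} and skew-symmetry.
\end{proof}

Thus if $e=f=2$ and $v$ or $u$ has height at least three, then $M=M_0$ by Lemma
\ref{inherit}(a), and $E$ is isomorphic to a subspace of (I).

\subsection{Quadratic kernel of height two}\label{httwo}
In the remaining case $e=f=2$ and $\hgt(v)=\hgt(u)=2$.

\begin{proposition}\label{complex}
After changes of bases, $M$ has a $6\times6$ submatrix $N$ of rank four such that $UN=0$
and $NV=0$, where $U$ and $V$ are concise linear matrices of sizes $2\times6$ and
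$6\times2$.
\end{proposition}

\begin{proof}
The five independent quadrics in $v$ lie in a homogeneous prime of height two. By
Castelnuovo's bound this prime contains a linear form $\ell$. As $S/(\ell)$ is factorial,
the prime is $(\ell,m)$ for some form $m$, and $\deg m\leq2$ because $\ell$ does not divide
$v$. Write
\[
v=\ell v'-mv'',\qquad \deg v'=1,\quad \deg v''=2-\deg m .
\]
Let $M_1$ consist of the first five columns of $M$, so that $\ker M_1=Kv$. From
$\ell M_1v'=mM_1v''$ we get
\[
M_1v'=mw,\qquad M_1v''=\ell w
\]
for a polynomial vector $w\in\im M$ of degree $2-\deg m\leq1$. By completeness $w=M\beta$
for some $\beta\in\BC^b$, with $\beta=0$ if $\deg m=2$.

Suppose $\beta\in\BC^5=\langle\epsilon_1,\dots,\epsilon_5\rangle$. Then $v'-m\beta$ and
$v''-\ell\beta$ lie in $Kv$ and have degree less than two, so they vanish. This gives
$v=0$, which is absurd. Hence $\beta\notin\BC^5$, the form $m$ is linear, and we may take
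$\beta$ as the sixth basis vector. The first six columns of $M$ then annihilate
\[
V=\begin{pmatrix}v'&v''\\-m&-\ell\end{pmatrix},
\qquad\text{which satisfies}\qquad
V\begin{pmatrix}\ell\\-m\end{pmatrix}=\begin{pmatrix}v\\0\end{pmatrix}.
\]
The columns of $V$ are independent because $\ell,m$ are. Its rows are independent because
the entries of $v$ are independent and the last row is nonzero.

The same argument for $M^\bt$ gives $U$. We take for $N$ the upper left $6\times6$ block,
which contains $M_0$.
\end{proof}

By Lemma \ref{inherit}(a), $N$ is concise too. We now regard the complex $U,N,V$ as a
module over the exterior algebra of $A$, as in the Bernstein--Gelfand--Gelfand
correspondence \cite{BGG}. No result of that theory is needed.

\begin{proposition}\label{koszul}
Let $U,N,V$ be concise linear matrices of sizes $2\times6$, $6\times6$, $6\times2$ with
$UN=0$ and $NV=0$. Then $N$ is equivalent to $\kappa(X)$, where $X_1,X_2,X_3$ commute and
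\begin{equation}\label{normal}
X_i(\alpha_j)=\delta_{ij}\Id\quad\text{for some }\alpha_1,\alpha_2,\alpha_3\in A .
\end{equation}
Every such $\kappa(X)$ is complete of rank four.
\end{proposition}

\begin{proof}
Polarizing the two equations gives, for $x,y\in A$, the identities of linear matrices
\[
N(x)\,V=-N\,V(x),\qquad U(x)\,N=-U\,N(x),\qquad U(x)N(y)\,V=U\,N(x)V(y).
\]
In each identity, the left side is a constant matrix times a concise one, and the right
side is a concise matrix times a constant one. If both constant factors have rank at least
two, then the left side has two independent rows and the right side has two independent
columns, so the matrix has rank at least two by Lemma \ref{rankone}.

For general $x$, the matrices $U(x),N(x),V(x)$ have rank at least two, again by Lemma
\ref{rankone}. The first two identities then show that $N(x)V(y)$ and $U(x)N(y)$ have rank
two for general $y$. The third shows that $U(x)N(y)V(z)$ is invertible for general $z$. Fix
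such a triple $(x,y,z)=(\alpha_1,\alpha_2,\alpha_3)$.

Let $\alpha\in A$ act on
$P_0\oplus P_1\oplus P_2\oplus P_3=\BC^2\oplus\BC^6\oplus\BC^6\oplus\BC^2$, raising the
index by one, through $V(\alpha)$, $N(\alpha)$, $U(\alpha)$. These operators square to zero
and anticommute, and $\alpha_1\alpha_2\alpha_3:P_0\to P_3$ is bijective. It follows that
\[
P_1=\alpha_1P_0\oplus\alpha_2P_0\oplus\alpha_3P_0,\qquad
P_2=\alpha_2\alpha_3P_0\oplus\alpha_3\alpha_1P_0\oplus\alpha_1\alpha_2P_0 .
\]
Indeed, multiplying a relation by the monomial complementary to one of its terms isolates
that term, so both maps from $P_0^{\oplus3}$ are injective, and the dimensions agree.
Define $X_i$ by $\alpha\xi=\sum_i\alpha_iX_i(\alpha)\xi$ for $\xi\in P_0$. Then
\eqref{normal} holds, and $V$ has blocks $X_1,X_2,X_3$. For $\xi_j\in P_0$,
\[
\alpha\sum_j\alpha_j\xi_j=-\sum_j\alpha_j\alpha\xi_j
=\sum_{i,j}\alpha_i\alpha_jX_i(\alpha)\xi_j .
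\]
This says that $N=\kappa(X)$ in these bases. The equation $NV=0$ says that the $X_i$
commute.

For the last assertion, $\kappa(X)$ has rank at most four by Example \ref{kosex}. Its
restriction to $\langle\alpha_1,\alpha_2,\alpha_3\rangle$ is the direct sum of two copies
of Example \ref{wedgeex} with $n=3$, and so is complete of rank four. Apply Lemma
\ref{inherit}(b).
\end{proof}

By Lemma \ref{inherit}(a) we conclude that $M=N$, so we may assume $M=\kappa(X)$.

\subsection{Three commuting $2\times2$ matrices}\label{commute}
We have $\kappa(X)=\sum_i\sigma_i\otimes X_i$, where $\sigma_i:\BC^3\to\La2\BC^3$ is
exterior multiplication by $\epsilon_i$. So we get an equivalent matrix if we act on the
triple $(X_1,X_2,X_3)$ by $GL_3(\BC)$, or conjugate it by $GL_2(\BC)$.

Let $Y_i$ be the traceless part of $X_i$. The centralizer of a non-scalar $2\times2$ matrix
is spanned by that matrix and $\Id$, so $Y_1,Y_2,Y_3$ are proportional over $K$. Thus the
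$3\times3$ linear matrix whose rows are the coordinates of the $Y_i$ has rank at most one.
Lemma \ref{rankone} leaves two possibilities.
\begin{itemize}
\item The $Y_i$ are constant multiples of one linear matrix. Using $GL_3(\BC)$ we arrange
$Y_1=Y_2=0$, and then $E$ lies in (III).
\item The $Y_i$ are linear forms times one constant traceless matrix. Using $GL_2(\BC)$ we
make this matrix either $J=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ or
diagonal. Then $E$ lies in (IV) or, after permuting bases, in (V).
\end{itemize}
This proves Theorem \ref{completethm}. \qed

A basic space of bounded rank four is complete. It cannot lie in (V), since $\cE$ would
then split. Being unliftable, it is isomorphic to one of (I)--(IV).

\subsection{The four spaces are basic and distinct}\label{arebasic}
Now let $E$ be one of (I)--(IV), and let $M$ be its matrix.

\subsubsection*{Completeness}
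For (II) see \S\ref{facts}. Cases (III) and (IV) satisfy \eqref{normal}, so Proposition
\ref{koszul} applies. For (I) we have $\adj M=vv^\bt$, where $v$ is the vector of signed
$4\times4$ Pfaffians. These are independent, and they cut out the Grassmannian
$G(2,5)\subset\BP^9$, which has codimension three. So Proposition \ref{skew} applies. In
particular all four spaces are concise and unexpandable, of rank four.

\subsubsection*{Unliftability}
A space $\tilde E\supset E$ of rank four is complete by Lemma \ref{inherit}(b). By Theorem
\ref{completethm}, its dimension is at most $10$, $5$ or $6$, according as its matrices have
size $5\times5$, $10\times5$ or $6\times6$. In each case this bound is $\dim E$.

\subsubsection*{Strong indecomposability}
A global section of $\cE$ is a vector of linear forms in $\im M$, so $H^0(\cE)=\BC^b$ by
completeness. As $\cE$ is globally generated, a nontrivial splitting of $\cE$ would give a
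constant idempotent $b\times b$ matrix $\pi\neq0,\Id$ that preserves $\ker M$.

For (I) and (II), $\ker M=Kv$ with $v$ reduced and with independent entries. Then
$\pi v=\lambda v$ with $\lambda\in\BC$, so $\pi$ is scalar, a contradiction. Moreover
$\cF\cong\cE$ for (I). For (II) the rank is constant on $\BP A$, so $\cE$ is a vector
bundle and $\cF\cong\cE^*(1)$.

For (III) and (IV), $\ker M$ is spanned by the columns of the matrix $V$ with blocks
$X_1,X_2,X_3$. So $\pi V=V\theta$ for a $2\times2$ matrix $\theta$ over $K$. Each
$X_i\theta$ is linear, and $\det X_1,\det X_2$ are coprime, so $\theta$ is constant by
Cramer's rule. Evaluating at $\alpha_1,\alpha_2,\alpha_3$ gives
$\pi=\operatorname{diag}(\theta,\theta,\theta)$. Hence $\theta$ is an idempotent that
commutes with every value of $X_3$. One of these values is $J$, so $\theta$ is $0$ or
$\Id$, a contradiction. The same argument applies to $\cF$, because
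$\kappa(X)^\bt=-\kappa(X_1^\bt,X_2^\bt,X_3^\bt)$.

\subsubsection*{Distinctness}
Only (III) and (IV) have the same size. The matrices of rank less than four in (IV) form
the linear space $a_1=a_3=a_5=0$. In (III) they form the quadric cone
$a_1=a_2=a_3a_6-a_4a_5=0$, which is not linear. This completes the proof of Theorem
\ref{mainthm}. \qed

\begin{thebibliography}{9}

\bibitem{At} M.~D. Atkinson, \emph{Primitive spaces of matrices of bounded rank. II},
J. Austral. Math. Soc. Ser. A \textbf{34} (1983), 306--315.

\bibitem{AL} M.~D. Atkinson and S. Lloyd, \emph{Primitive spaces of matrices of bounded
rank}, J. Austral. Math. Soc. Ser. A \textbf{30} (1980/81), 473--482.

\bibitem{BGG} I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand, \emph{Algebraic bundles
over $\BP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978),
212--214.

\bibitem{BE} D.~A. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free
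resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math.
\textbf{99} (1977), 447--485.

\bibitem{Dr} J. Draisma, \emph{Small maximal spaces of non-invertible matrices},
Bull. London Math. Soc. \textbf{38} (2006), 764--776.

\bibitem{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
Graduate Texts in Mathematics, vol.~150, Springer, 1995.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{Vector spaces of matrices of low rank},
Adv. Math. \textbf{70} (1988), 135--155.

\bibitem{Ha} J. Harris, \emph{Algebraic geometry: a first course}, Graduate Texts in
Mathematics, vol.~133, Springer, 1992.

\bibitem{HL} H. Huang and J.~M. Landsberg, \emph{On linear spaces of matrices of bounded
rank}, Selecta Math. (N.S.) (2026); arXiv:2306.14428. Section numbers and our description
of the proof refer to the arXiv version of June 2023.

\end{thebibliography}

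\end{document}
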